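\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\intercal}}
\newcommand{\barf}{\bar f}
\newcommand{\hth}{\widehat\theta}
\newcommand{\clP}{\mathcal{P}}
\newcommand{\clF}{\mathcal{F}}
\newcommand{\clR}{\mathcal{R}}
\newcommand{\clV}{\mathcal{V}}
\newcommand{\clE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{The Optimal Second-Order Error\\ of Recursive Stochastic Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An efficient stochastic approximation algorithm has mean-square error $n^{-1}\Sigma^*+O(n^{-1-\delta})$, where $\Sigma^*$ is the covariance of Ruppert and Polyak. We determine the largest exponent $\delta$ available to a procedure that sees one noisy function value per step and is not told when it will be stopped. If the mean vector field has $s\ge3$ continuous derivatives, the answer is $\delta=(2s-2)/(3s-2)$, which increases to $2/3$. This exponent is attained by a corrected form of averaging, for nonlinear problems in any dimension, with geometrically ergodic noise that may be unbounded and multiplicative. The matching lower bound holds for every such procedure, whatever its memory or computation. We also show that no predetermined choice of step-sizes, momentum and averaging weights gives $\delta>1/2$. Estimating the Jacobian, which is unnecessary at first order, is thus a strict advantage at second order.
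\end{abstract}

\section{Introduction}

Let $\Phi=\{\Phi_n\}$ be an ergodic Markov chain with invariant measure $\pi$, and let $\barf(\theta)=\int f(\theta,z)\,\pi(dz)$ for $\theta\in\R^d$. The stochastic approximation (SA) recursion of Robbins and Monro \cite{RM} seeks the root $\theta^*$ of $\barf$ using one noisy value at each step:
\begin{equation}\label{e:SA}
\theta_{n}=\theta_{n-1}+\alpha_n y_n,\qquad y_n=f(\theta_{n-1},\Phi_n).
\end{equation}
Write $A=\partial\barf(\theta^*)$, $\Delta_n=f(\theta^*,\Phi_n)$ and $\Sigma_\Delta=\sum_{k\in\mathbb Z}\E_\pi[\Delta_k\Delta_0\T]$. The smallest covariance in the Central Limit Theorem that any choice of gain can produce is
\[
\Sigma^*=A^{-1}\Sigma_\Delta (A^{-1})\T .
\]
There are two classical ways to obtain it when $A$ is unknown. One may estimate $A$ by finite differences and use a Newton gain \cite{Ven,Rup85}, or take larger steps and average the iterates \cite{Rup88,PJ}. First-order theory does not distinguish between them.

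Chen, Devraj, Bu\v{s}i\'c and Meyn \cite{CDBM} studied how well the asymptotic covariance $\Sigma_\theta$ describes the error at finite $n$. For the linear recursion with additive Markovian noise and $\alpha_n=1/n$, they proved that the error covariance is $n^{-1}\Sigma_\theta+O(n^{-1-\delta})$ for some $\delta>0$ if $\frac12I+A$ is Hurwitz, and that $\delta=1$ if $I+A$ is Hurwitz. They proposed the second term as a criterion for algorithm design, and left nonlinear recursions for future work. To make $\Sigma_\theta$ equal to $\Sigma^*$ in their recursion, one has to know $A$.

This paper solves the design problem that results when $A$ is unknown. A \emph{recursive procedure} is a rule that, for every $n$, computes an estimate $\hth_n$ and the next evaluation point $\theta_n$ from $y_1,\dots,y_n$ and possibly an independent random seed. The rule may be any measurable function, but it does not depend on a terminal time. We ask for the largest $\delta$ such that some recursive procedure satisfies
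\begin{equation}\label{e:goal}
\E[(\hth_n-\theta^*)(\hth_n-\theta^*)\T]=n^{-1}\Sigma^*+O(n^{-1-\delta}).
\end{equation}
For vector fields with $s\ge 3$ continuous derivatives, we prove that it is
\begin{equation}\label{e:delta}
\delta_s=\frac{2s-2}{3s-2}.
\end{equation}

Here is an informal account of this exponent. To pass from the evaluation points to the root, one must correct for two quantities. The sum $S_n=\sum y_k$ is converted using the slope of $\barf$, and the spread $\sum|\theta_k-\theta^*|^2$ is converted using its curvature. The two cannot both be small. The sum is a random walk steered by the evaluation points, and holding it within distance $K$ of the origin requires a spread of order $n/K^2$. If $m$ samples are set aside for finite differences of width $h=m^{-1/(2s)}$, then slope and curvature are known to within $h^{s-1}$ and $h^{s-2}$. So $n^2$ times the excess mean-square error is about
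\[
m+K^2h^{2s-2}+(n/K^2)^2h^{2s-4},
\]
whose minimum over $m$ and $K$ has order $n^{1-\delta_s}$.

\subsection{Markov Chain Monte Carlo}

When $f(\theta,z)=g(z)-\theta$, the matrix $A=-I$ is known, and the sample mean satisfies \eqref{e:goal} with $\delta=1$. Matters are different when the simulated quantity is defined implicitly. Borkar et al.\ \cite{BCDKM} give a scalar linear example, with a coefficient driven by the M/M/1 queue, in which \eqref{e:SA} converges almost surely while its second moment diverges. Our assumptions include this example, and the procedure below satisfies \eqref{e:goal} there for any prescribed $\delta<2/3$.

\subsection{Reinforcement Learning}

In on-policy TD(0)-learning with linearly independent basis functions, $f$ is affine in $\theta$ and $A$ is Hurwitz \cite{TVR}. Our assumptions allow unbounded costs and basis functions, such as polynomials of a queue length. In tabular discounted Q-learning with a unique optimal policy, $f$ is Lipschitz and is affine near $\theta^*$. Its mean flow is exponentially stable if the training chain is ergodic and visits every state--action pair. In both cases $s$ may be taken arbitrarily large.

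Algorithms such as LSTD and Zap Q-learning \cite{DM} use the sample Jacobian $\partial_\theta f(\theta,\Phi_n)$. This is more information than the values $y_n$, and our lower bounds do not apply to them.

\subsection{Literature Survey}

For averaged stochastic gradient descent with martingale difference noise, the excess mean-square error was bounded by $O(n^{-7/6})$ in \cite{MB} and by $O(n^{-5/4})$ in \cite{GP}. The best exponent we know of in the literature on nonlinear problems is $\delta=1/2$, obtained by the ROOT-SGD algorithm \cite{LMWJ}. That result concerns strongly convex objectives and independent data. It requires only a Lipschitz Hessian, but each sample is evaluated at two points.

For Markovian noise, finite-$n$ bounds for linear recursions appear in \cite{CDBM,DMNSW,MPWB}. Convergence of the normalized covariance of nonlinear SA is proved in \cite{BCDKM}, under a drift condition that is stronger than geometric ergodicity. Bounds of order $1/n$ for projected recursions are in \cite{HM}.

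Recent lower bounds concern averaging with step-size $n^{-r}$. It can have a bias of order $n^{-r}$ and a covariance error of order $n^{r-2}$ \cite{BNS,Liu,ZX}. These two terms limit it to $\delta=1/3$, and limit its Gaussian approximation to the rate $n^{-1/4}$. They say nothing about other procedures.

Several ingredients of our construction are classical. Correcting the average evaluation point by an estimated slope is the least-squares idea of \cite{LR,FR}. High-order differences were introduced in SA by Fabian \cite{Fab}; see also \cite{PT}. Growing batches appear in \cite{DS}, and expanding truncations in \cite{HFC}. The lower bound uses the integration by parts behind the van Trees inequality \cite{GL}, and second-order minimax risk goes back to Levit \cite{Lev}.

\subsection{Contributions}

\begin{enumerate}[(i)]
\item Theorem~\ref{t:upper} gives a recursive procedure that satisfies \eqref{e:goal} with $\delta=\delta_s$. Its only tuning parameter is $s$. Already $\delta_3=4/7$ exceeds $1/2$.
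\item Theorem~\ref{t:lower} shows that no recursive procedure does better. This holds locally around every scalar problem with Gaussian noise, and remains true if the constant in \eqref{e:goal} may depend on the problem.
\item Theorem~\ref{t:affine} shows that estimates formed from the observations with predetermined weights are limited to $\delta\le1/2$.
\end{enumerate}

\section{Mean Square Convergence}

\subsection{Notation and Background}

The chain has a Polish state space and transition kernel $P$, and its initial state is fixed. Given a measurable $V\ge1$, let $\clP$ be the set of measurable functions $g$ for which $|g|^p/V$ is bounded for every $p\ge1$. For the M/M/1 queue one may take $V(z)=e^{\eps z}$ \cite{MT}, so that $\clP$ contains all polynomials. We write $\|X\|_p=(\E|X|^p)^{1/p}$. The constants $c,C>0$ may change from line to line and may depend on $p$, but never on a time index.

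\paragraph{Assumptions:} Fix an integer $s\ge2$.
\begin{itemize}
\item[\textbf{(A1)}] The chain is $V$-uniformly ergodic: $\pi(V)<\infty$, and for some $\rho\in(0,1)$ we have $|P^ng-\pi(g)|\le C\rho^nV$ for all $n\ge0$ and all $|g|\le V$.
\item[\textbf{(A2)}] $|f(\theta,z)-f(\theta',z)|\le L(z)|\theta-\theta'|$, where $L$ and $f(\theta^*,\cdot)$ belong to $\clP$. Every solution of $\frac{d}{dt}\vartheta_t=\barf(\vartheta_t)$ satisfies $|\vartheta_t-\theta^*|\le b_0e^{-2\varrho t}|\vartheta_0-\theta^*|$, for constants $b_0\ge1$ and $\varrho>0$.
\item[\textbf{(A3)}] $\barf$ is $s$ times continuously differentiable near $\theta^*$. There is a matrix-valued function $\mathcal A$ such that $|f(\theta,z)-f(\theta^*,z)-\mathcal A(z)(\theta-\theta^*)|\le L(z)|\theta-\theta^*|^2$ for all $\theta,z$.
\end{itemize}
It follows that $|\mathcal A|\le L$ and $A=\pi(\mathcal A)$. Linearizing the flow gives $|e^{At}|\le b_0e^{-2\varrho t}$, so $A$ is Hurwitz. Let $H$ be the linear map on symmetric matrices defined by $H[xx\T]=\frac12\partial^2\barf(\theta^*)[x,x]$. We use two exponents throughout:
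\begin{equation}\label{e:exp}
r=\frac{2s-1}{3s-2},\qquad \mu=1-\delta_s=\frac{s}{3s-2}.
\end{equation}
They satisfy $r>2/3$ and $1-r<r/2<\mu\le1/2$.

\subsection{The Procedure and its Error Decomposition}\label{s:alg}

Most samples go to a main recursion. It is paused occasionally so that derivatives can be estimated.

\paragraph{Main recursion.} Number consecutively the samples given to this recursion. Starting from $t_0=0$, define
\[
\tau_j=t_j+2,\qquad \alpha_j=\tau_j^{-r},\qquad \ell_j=\lceil \tau_j^{r}/\log\tau_j\rceil,\qquad t_{j+1}=t_j+\ell_j .
\]
The $j$th batch is $I_j=\{t_j+1,\dots,t_{j+1}\}$. From any fixed $x_0\in\R^d$, set
\begin{equation}\label{e:main}
x_{j+1}=x_j+\alpha_j\sum_{k\in I_j}y_k,\qquad y_k=f(x_j,\Phi_k).
\end{equation}
If the right-hand side is farther than $\tau_{j+1}$ from $x_0$, reset $x_{j+1}=x_0$ instead. Apart from resets, this is \eqref{e:SA} with step-size about $n^{-r}$ and with the evaluation point refreshed once per batch. With $j(k)$ the batch containing $k$, let
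\[
\bar x_n=\frac1n\sum_{k\le n}x_{j(k)},\qquad \bar y_n=\frac1n\sum_{k\le n}y_k,\qquad
\Gamma_n=\frac1n\sum_{k\le n}(x_{j(k)}-\bar x_n)(x_{j(k)}-\bar x_n)\T .
\]

\paragraph{Probing.} Pause $i\ge0$ begins when the main recursion has received $2^i$ samples. Put $m=\lceil2^{i\mu}\rceil$ and $h=m^{-1/(2s)}$, and proceed as follows.
\begin{enumerate}[(a)]
\item Discard $m$ samples.
\item Run a fresh copy of \eqref{e:main} from $x_0$ for $m$ samples. Let $\check x$ be the average of its $m$ evaluation points.
\item For each $w\in\{0,1,\dots\}^d$ with $w_1+\dots+w_d\le s-1$, average $m$ values taken at $\check x+hw$.
\item Discard $m$ samples.
\end{enumerate}
Exactly one polynomial map of total degree at most $s-1$ interpolates the averages in (c). Let $\widehat A$ be its first derivative at $\check x$, and $\widehat H$ half of its second derivative there. Set $G=\widehat A^{-1}$ if the inverse exists and has norm at most $m$, and $G=0$ otherwise.

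\paragraph{Estimate.} After $n$ main samples, with $2^i<n\le2^{i+1}$, use the results of pause $i$ to form
\begin{equation}\label{e:est}
\widehat x_n=\bar x_n-G\bigl(\bar y_n-\widehat H[\Gamma_n]\bigr).
\end{equation}
Put $\widehat x_1=x_0$. The reported estimate is $\hth_n=\widehat x_{n'}$, where $n'$ is the number of main samples among the first $n$ samples. Thus the index of $\hth_n$ counts every sample, including those that are discarded. The main recursion and its statistics cost $O(d)$ operations per sample and $O(d^2)$ per batch.

\paragraph{Decomposition.} Translate so that $\theta^*=0$, and write
\[
f(x,z)=f(0,z)+Ax+H[xx\T]+q(x,z)+\phi(x),
\]
where $q(x,z)=f(x,z)-f(0,z)-\barf(x)$ and $\phi(x)=\barf(x)-Ax-H[xx\T]$. Summing over the first $n$ main samples gives
\begin{equation}\label{e:sum}
S_n=M_n+nA\bar x_n+H[D_n]+Q_n+R_n,
\end{equation}
in which $S_n=\sum y_k$, $M_n=\sum\Delta_k$, and
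\[
D_n=\sum_{k\le n}x_{j(k)}x_{j(k)}\T,\qquad Q_n=\sum_{k\le n}q(x_{j(k)},\Phi_k),\qquad R_n=\sum_{k\le n}\phi(x_{j(k)}).
\]
Since $n\Gamma_n=D_n-n\bar x_n\bar x_n\T$, substitution into \eqref{e:est} yields
\begin{equation}\label{e:decomp}
\begin{aligned}
nA\widehat x_n&=-M_n+\clE_n,\\
\clE_n&=(I-AG)S_n+(AG\widehat H-H)[n\Gamma_n]-Q_n-R_n-H[n\bar x_n\bar x_n\T].
\end{aligned}
\end{equation}

\subsection{Mean Square Error Bounds}

The first result compares $\hth_n$ with the ideal linear estimate, and then gives its covariance. In the following definition the sum runs over all of the first $n$ samples:
\[
\eta_n=\hth_n-\theta^*+\frac1nA^{-1}\sum_{k=1}^n\Delta_k .
\]

\begin{theorem}\label{t:upper}
Under (A1)--(A3), the procedure of Section~\ref{s:alg} has the following properties.
\begin{enumerate}[(i)]
\item For $s\ge2$ and every $p\ge2$, $\ \|\eta_n\|_p^2\le Cn^{-1-\delta_s}$.
\item For $s\ge3$,
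\[
\E[(\hth_n-\theta^*)(\hth_n-\theta^*)\T]=n^{-1}\Sigma^*+O(n^{-1-\delta_s}).
\]
\end{enumerate}
\end{theorem}

The constants depend on the problem only through $d$, $s$, $V(\Phi_0)$, $|x_0-\theta^*|$ and the bounds in (A1)--(A3). The latter include the size of a neighborhood of $\theta^*$ and the $C^s$ norm of $\barf$ on it.

The lower bounds hold already in the simplest model. Let $d=1$ and $f(\theta,z)=F(\theta)+z$, with $\Phi$ i.i.d.\ $N(0,1)$. Consider the Banach space of $C^s$ functions with finite norm $|F(0)|+\sum_{i=1}^s\sup|F^{(i)}|$, and let $\clF_s$ be the open subset on which $\sup F'<0$. Each $F\in\clF_s$ satisfies (A1)--(A3), with locally uniform bounds. The excess risk of a procedure is
\[
\clR_n(F)=\E_F(\hth_n-\theta^*)^2-n^{-1}\Sigma^*,\qquad \Sigma^*=F'(\theta^*)^{-2}.
\]
We say that the procedure \emph{attains $\delta$ at $F$} if $\limsup_n n^{1+\delta}\clR_n(F)<\infty$.

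\begin{theorem}\label{t:lower}
The following hold for every recursive procedure and every $s\ge2$.
\begin{enumerate}[(i)]
\item Let $\mathcal U\subset\clF_s$ be open and nonempty. There are $c>0$ and $N_0$, depending only on $\mathcal U$ and $s$, such that for each $N\ge N_0$ more than half of the integers $n\in(N,2N]$ satisfy
\[
\sup_{F\in\mathcal U}\clR_n(F)\ge cn^{-1-\delta_s}\qquad\text{and}\qquad \sup_{F\in\mathcal U}\E_F\,\eta_n^2\ge cn^{-1-\delta_s}.
\]
\item The set of $F\in\clF_s$ at which some $\delta>\delta_s$ is attained is meager.
\item There is $F\in\bigcap_s\clF_s$ at which no $\delta>2/3$ is attained.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:affine}
Suppose that the estimates of a recursive procedure have the form $\hth_n=w_{n0}+\sum_{k=1}^nw_{nk}y_k$, with nonrandom weights. Then there is $F\in\bigcap_s\clF_s$ at which no $\delta>1/2$ is attained.
\end{theorem}

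\subsection{Implications}

Theorem~\ref{t:affine} covers \eqref{e:SA} with any deterministic step-sizes, combined with any deterministic momentum and averaging weights. Since $\delta_s>1/2$ for $s\ge3$, none of these designs matches the guarantee of \eqref{e:est}. Theorem~\ref{t:lower}(iii) shows that the $n^{-2}$ remainder of \cite{CDBM} cannot be combined with optimal covariance on all smooth problems, if only function values are observed.

Theorem~\ref{t:upper} also gives a rate in the Central Limit Theorem. For $s\ge3$ it is faster than the rate $n^{-1/4}$ that limits averaging.

\begin{corollary}
Suppose (A1)--(A3) hold and $\sigma^2=v\T\Sigma^*v>0$. For each $\eps>0$, the Kolmogorov distance between $\sqrt n\,v\T(\hth_n-\theta^*)/\sigma$ and $N(0,1)$ is $O(n^{-\delta_s/2+\eps})$.
\end{corollary}

\begin{proof}
Under (A1), normalized sums of a centered scalar function $g$ with $|g|^3\le CV$ and positive asymptotic variance are within $O(n^{-1/2})$ of $N(0,1)$ in Kolmogorov distance \cite{Her}. Apply this to $g=-v\T A^{-1}f(\theta^*,\cdot)$. By Theorem~\ref{t:upper}(i) with $p$ large, $\Prob\{\sqrt n|\eta_n|>n^{-\delta_s/2+\eps}\}=O(n^{-1})$.
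\end{proof}

\subsection{Proof of Theorem~\ref{t:upper}}

The proof rests on three propositions, established in the Appendix. In them, $n$ counts main samples and $\theta^*=0$.

\subsubsection{The size of the error terms}

\begin{proposition}\label{p:size}
For every $p\ge2$,
\[
\|S_n\|_p\le Cn^{r/2},\quad \|D_n\|_p\le Cn^{1-r},\quad \|Q_n\|_p+\|R_n\|_p\le Cn^{\mu/2},\quad \|\bar x_n\|_p\le Cn^{-1/2}.
\]
These bounds are uniform over the deterministic sequence of times at which \eqref{e:main} samples the chain.
\end{proposition}

\begin{proposition}\label{p:probe}
In each pause, $\|G-A^{-1}\|_p\le Ch^{s-1}$ and $\|\widehat H-H\|_p\le Ch^{s-2}$ for every $p\ge2$. If $U$ is a scalar function of $(G,\widehat H)$ and $Y$ is a scalar function of the main samples, then
\begin{equation}\label{e:indep}
|\E[UY]-\E[U]\E[Y]|\le C\rho^{m/2}\|U\|_4\|Y\|_4 .
\end{equation}
\end{proposition}

\subsubsection{The correlation with the leading term}

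The Cauchy--Schwarz inequality would bound $\E[\clE_nM_n\T]$ only by $n^{(1+\mu)/2}$, which gives half of the claimed exponent. The next result removes this loss.

\begin{proposition}\label{p:cross}
Let $s\ge3$. Then $\E[M_nM_n\T]=n\Sigma_\Delta+O(\log n)$, and $|\E[Y\otimes M_n]|\le Cn^\mu$ for each $Y\in\{S_n,\,D_n,\,Q_n,\,R_n,\,n\bar x_n\bar x_n\T\}$.
\end{proposition}

\subsubsection{Proof of Theorem~\ref{t:upper}}

The pause used by $\widehat x_n$ has $m\asymp n^\mu$ and $h\asymp n^{-1/(6s-4)}$. By \eqref{e:exp},
\[
h^{s-1}n^{r/2}\asymp h^{s-2}n^{1-r}\asymp n^{\mu/2}.
\]
H\"older's inequality and Propositions~\ref{p:size} and~\ref{p:probe}, applied to \eqref{e:decomp}, therefore give
\begin{equation}\label{e:Esize}
\|\clE_n\|_p\le Cn^{\mu/2}.
\end{equation}

Now let $s\ge3$. Each entry of $\clE_nM_n\T$ is a sum of boundedly many products $UY'$. Here $U$ is a function of $(G,\widehat H)$ that is bounded in $L_4$, and $Y'$ is an entry of one of the tensors $Y\otimes M_n$ in Proposition~\ref{p:cross}. Since $\|Y'\|_4\le Cn$, the error in \eqref{e:indep} is bounded, and so $\E[\clE_nM_n\T]=O(n^\mu)$. Together with \eqref{e:decomp} and \eqref{e:Esize}, this gives
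\begin{equation}\label{e:covmain}
\E[\widehat x_n\widehat x_n\T]=n^{-1}\Sigma^*+O(n^{\mu-2}).
\end{equation}

It remains to count all samples. Pause $i$ has length $O(2^{i\mu})$, so $n-n'=O(n^\mu)$ and $1/n'-1/n=O(n^{\mu-2})$. As $\mu-2=-1-\delta_s$, part (ii) follows from \eqref{e:covmain}. By Lemma~\ref{l:mix}(i), the sum of $\Delta_k$ over the other $n-n'$ samples is $O(n^{\mu/2})$ in $L_p$. Also $(1/n'-1/n)\|M_{n'}\|_p=O(n^{\mu-3/2})=O(n^{\mu/2-1})$. So part (i) follows from \eqref{e:Esize}. \qed

\subsection{Lower Bounds}

\subsubsection{A family of perturbations}

Fix $F_0\in\clF_s$, with root $\theta^\circ$. Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ for $|\theta-\theta^\circ|\le1$ and to $1$ for $|\theta-\theta^\circ|\ge2$. For $\omega\ge1$ and $\beta\in[-\kappa,\kappa]^4$, define
\begin{equation}\label{e:family}
F_\beta(\theta)=F_0(\theta)+\beta_0+\omega^{-s}(\beta_1\cos\omega\theta+\beta_2\sin\omega\theta)+\beta_3\chi(\theta).
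\end{equation}
The norm of $F_\beta-F_0$ is at most $C\kappa$, uniformly in $\omega$. We may therefore fix $\kappa>0$ so that every $F_\beta$ lies in a prescribed neighborhood of $F_0$, satisfies $c\le-F_\beta'\le C$, and has its root within $1/2$ of $\theta^\circ$. In this subsection we write $t=t(\beta)$ for the root and $a=a(\beta)=-F_\beta'(t)$.

Let $\beta$ be random. Its density $\nu$ is supported on a closed cube in $[-\kappa,\kappa]^4$, and is a translated and rescaled copy of $\prod_i\cos^2(\pi\beta_i/2)$ on $[-1,1]^4$. This density vanishes on the boundary and has finite Fisher information. Expectations now include $\beta$. Constants may depend on $F_0$, $s$ and the cube, but not on $\omega$ or on the procedure.

With $\Delta_k=y_k-F_\beta(\theta_{k-1})$ and $M_n=\sum_{k\le n}\Delta_k$, define
\begin{align*}
T_n&=na(\hth_n-t)-M_n=na\,\eta_n, & B_n&=\E T_n^2,\\
\psi(\theta)&=1-\cos\omega(\theta-t)+\chi(\theta), & X_n&=\E\sum_{k\le n}\psi(\theta_{k-1}),\\
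W_n&=M_n-\frac a\omega\sum_{k\le n}\sin\omega(\theta_{k-1}-t).
\end{align*}
The number $X_n$ measures the spread of the evaluation points, and $W_n$ is the steered random walk of the Introduction. An accurate estimate forces both to be small.

\begin{proposition}\label{p:info}
For every recursive procedure and every $n$:
\begin{enumerate}[(i)]
\item $n^2\E[a^2\clR_n(F_\beta)]\ge\frac12B_n-C$.
\item If $m\ge\omega^{2s}$ and $B_n\le m$, then $X_n\le Cm$ and $\E|W_n|\le Cm/\omega$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{s:info}.

\subsubsection{Proof of Theorem~\ref{t:lower}}

Fix $m\ge\omega^{2s}$, and call $n$ \emph{good} if $B_n\le m$. We claim that
\begin{equation}\label{e:count}
\text{if at least half of the integers in $(N,2N]$ are good, then } N\le C_0\,m^3/\omega^4 .
\end{equation}
Suppose $n$ and $n+\ell$ are both good. The increment $M_{n+\ell}-M_n$ is $N(0,\ell)$, and $\sin^2\omega(\theta-t)\le2\psi(\theta)$. The definition of $W_n$, Proposition~\ref{p:info}(ii) and the Cauchy--Schwarz inequality give
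\[
\sqrt{2\ell/\pi}=\E|M_{n+\ell}-M_n|\le \frac{Cm}{\omega}+\frac C\omega\sqrt{\ell\,(X_{n+\ell}-X_n)} .
\]
Hence $X_{n+\ell}-X_n\ge c\omega^2$ whenever $\ell\ge\ell_*=\lceil C_1m^2/\omega^2\rceil$, for a large enough $C_1$. From $N/2$ good times we can select at least $N/(2\ell_*)$ that are separated by $\ell_*$ or more. At the last of these, $X_n\le Cm$. Thus $(N/(2\ell_*)-1)c\omega^2\le Cm$, which implies \eqref{e:count} because $m\ge\omega^2$.

\emph{Part (i).} Choose $F_0\in\mathcal U$, and $\kappa$ so that the family lies in $\mathcal U$. Take $\omega=(N/(2C_0))^{1/(6s-4)}$ and $m=\omega^{2s}\asymp N^\mu$. Then $C_0m^3/\omega^4=N/2$. By \eqref{e:count}, more than half of the $n\in(N,2N]$ have $B_n>m$. For these $n$ and large $N$, both inequalities follow from $T_n=na\eta_n$ and Proposition~\ref{p:info}(i), since a supremum is at least an average.

\emph{Part (ii).} The root, the slope at the root, and the likelihood of each fixed $(y_1,\dots,y_n)$ are continuous in $F$. By Fatou's lemma, $\clR_n$ is lower semicontinuous on $\clF_s$. So for each integer $K$ and rational $\delta>\delta_s$, the set
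\[
\{F\in\clF_s:\ \clR_n(F)\le Kn^{-1-\delta}\text{ for all }n\ge K\}
\]
is relatively closed. By (i) it has empty interior. The set in (ii) is the countable union of these sets.

\emph{Part (iii).} Take $F_0(\theta)=-\theta$ and $\omega=1$, so that \eqref{e:family} is a fixed family in $\bigcap_s\clF_s$. Apply \eqref{e:count} with $m=(N/(2C_0))^{1/3}$, and then Proposition~\ref{p:info}(i). On every cube in $[-\kappa,\kappa]^4$ we obtain $\sup_\beta\clR_n(F_\beta)\ge cn^{-5/3}$ for infinitely many $n$. The argument for (ii) now shows that the set of $\beta$ at which some $\delta>2/3$ is attained is meager in $[-\kappa,\kappa]^4$. Its complement is nonempty by Baire's theorem. \qed

\subsubsection{Proof of Theorem~\ref{t:affine}}

Use the family from part (iii) above, with $\nu$ on an arbitrary cube. Put $m=\eps\sqrt N$ and $\ell=\lfloor\sqrt N\rfloor$. We show that, for small $\eps>0$ and all large $N$, some $n\in(N,2N]$ has $B_n>m$. Proposition~\ref{p:info}(i) and the same category argument then finish the proof.

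Suppose that $B_n\le m$ for all these $n$. Then $X_{2N}\le Cm$, so one of them satisfies $X_n-X_{n-\ell}\le C\ell m/N\le C\eps$. Let $J=\{n-\ell+1,\dots,n\}$ and $Z=\sum_{k\in J}F_\beta(\theta_{k-1})^2$. Because $\omega=1$, we have $\min(F_\beta^2,1)\le C\psi$. Hence $\E\min(Z,1)\le C\eps$, and
\begin{equation}\label{e:Z}
\Prob\{Z>\sqrt\eps\}\le C\sqrt\eps .
\end{equation}
Let $b$ be the vector with entries $b_k=naw_{nk}$, $k\in J$. Then
\begin{equation}\label{e:Taffine}
T_n=Y+\sum_{k\in J}(b_k-1)\Delta_k+\sum_{k\in J}b_kF_\beta(\theta_{k-1}),
\end{equation}
where $Y$ is determined by $\beta$ and the history up to time $n-\ell$.

The slope $a(\beta)$ is continuous and is not constant on the cube. So there are $a_1<a_2$ and $p_0>0$ such that $\{a\le a_1\}$ and $\{a\ge a_2\}$ each have probability at least $p_0$. The vector $b/a$ is nonrandom, while the values of $\mathbf 1/a$ on these two events are at distance at least $(1/a_1-1/a_2)\sqrt\ell$. Therefore, throughout one of the two events,
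\[
|b-\mathbf 1|\ge c\sqrt\ell,\qquad\text{and hence}\qquad |b|\le C|b-\mathbf 1| .
\]
Given $\beta$ and the history up to $n-\ell$, the first two terms of \eqref{e:Taffine} form a Gaussian variable with standard deviation $|b-\mathbf 1|$. Its modulus is at least $|b-\mathbf 1|/2$ with probability at least $1/2$. The last term is at most $|b|\sqrt Z$ in modulus. By \eqref{e:Z}, with probability at least $p_0/2-C\sqrt\eps$ we have $|T_n|\ge(\frac12-C\eps^{1/4})c\sqrt\ell$. For small $\eps$ this gives $B_n\ge c'\ell$, with $c'>0$ independent of $\eps$. Taking $\eps<c'/2$ contradicts $B_n\le m$. \qed

\section{Conclusions}

For recursive procedures based on function values, the best second-order term in the mean-square error has order $n^{-1-\delta_s}$ when $s\ge3$. It is attained by adding a slope correction and a curvature correction to the average of a batched SA recursion. Predetermined gains and weights do not attain it.

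Some questions remain. For $s=2$ we have found the optimal order of $\eta_n$, but not that of the excess risk. The procedure takes $s$ as an input, and we do not know the cost of adapting to it. We have not computed the constant in the second-order term. Finally, the lower bounds do not address procedures that know the terminal time, observe sample Jacobians, or evaluate one sample at several points.

\appendix
\section{Appendices}

\subsection{Mixing Bounds}

Here $\Phi_1,\Phi_2,\dots$ is the chain observed along any deterministic increasing sequence of times, and $M_n=\sum_{k\le n}\Delta_k$. Conditional expectation given $\Phi_0,\dots,\Phi_t$ is denoted $\E_t$.

\begin{lemma}\label{l:mix}
\begin{enumerate}[(i)]
\item Suppose $\pi(g(x,\cdot))=0$ and $|g(x,\cdot)|\le g_0$ for all $x$, where $g_0\in\clP$. Let $X$ be a function of $\Phi_0,\dots,\Phi_t$, and let $c_k$ be finitely many nonrandom matrices. For $p\ge2$,
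\[
\Bigl\|\sum_{k>t}c_kg(X,\Phi_k)\Bigr\|_p\le C\Bigl(\sum_k|c_k|^2\Bigr)^{1/2},\qquad \sum_{k>t}\|\E_tg(X,\Phi_k)\|_p\le C .
\]
\item The joint law of $(\Phi_k)_{k\le t}$ and $(\Phi_k)_{k\ge t+i}$ is within $C\rho^i$ in total variation of the product of its marginals. If the joint law of scalars $U,Y$ is within $\eps$ of the product of its marginals, then $|\operatorname{Cov}(U,Y)|\le C\sqrt\eps\,\|U\|_4\|Y\|_4$.
\item If $Y$ is a function of $(\Phi_k)_{k\in J}$ for a nonempty interval $J$, then $|\E[Y\otimes M_n]|\le C|J|^{1/2}\|Y\|_4$ for all $n$.
\item $\E[M_n^{\otimes3}]=O(n)$. If $g_1,g_2,g_3\in\clP$ are scalar with $\pi$-mean zero, and $i\in J\subset[\tau/2,2\tau]$, then
\[
\sum_{j\in J}\sum_{k\ge1}\bigl|\E[g_1(\Phi_i)g_2(\Phi_j)g_3(\Phi_k)]\bigr|\le C .
\]
\item For the main samples of Section~\ref{s:alg} and $n\ge2$, $\ \sum_{k\le n}|\E[\Delta_kM_n\T]-\Sigma_\Delta|\le C\log n$.
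\end{enumerate}
\end{lemma}

\begin{proof}
Assumption (A1) gives $\sup_k\E V(\Phi_k)<\infty$. H\"older's inequality for the measure $|P^i(z,\cdot)-\pi|$ gives
\begin{equation}\label{e:Vpower}
|P^ig-\pi(g)|\le C\rho^{i/p}V^{1/p}\qquad\text{whenever } |g|\le V^{1/p},\ p\ge1 .
\end{equation}

(i) By \eqref{e:Vpower}, $\|\E_{k-i}g(X,\Phi_k)\|_p\le C\rho^{i/p}$ for $0\le i\le k-t$. This proves the second bound. For the first, write
\[
g(X,\Phi_k)=\E_tg(X,\Phi_k)+\sum_{i=0}^{k-t-1}(\E_{k-i}-\E_{k-i-1})g(X,\Phi_k).
\]
For fixed $i$, the summands are martingale differences in $k$. By Burkholder's inequality they contribute at most $C\rho^{i/p}(\sum|c_k|^2)^{1/2}$, which is summable in $i$. The terms $\E_tg$ contribute at most $C\max|c_k|$.

(ii) By the Markov property, the distance is at most twice the expected distance between $\pi$ and the conditional law of $\Phi_{t+i}$ given $\Phi_t$. This is $O(\rho^i)$ by (A1). The covariance bound is the Cauchy--Schwarz inequality for the absolute difference of the joint and product laws.

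(iii) The indices in $J$ contribute at most $C|J|^{1/2}\|Y\|_2$ by (i). An index $k$ at distance $i\ge1$ from $J$ contributes at most $C(\rho^{i/2}+\rho^k)\|Y\|_4$, by (ii) and $|\E\Delta_k|\le C\rho^k$.

(iv) Order the three indices as $i_1\le i_2\le i_3$. Condition on time $i_2$ and apply \eqref{e:Vpower} with $p=4$. Then condition on time $i_1$ and apply it with $p=2$. The expectation of the remaining factor at time $i_1$ is $O(\rho^{i_1})$. With $\rho_1=\rho^{1/4}$, the mixed moment is therefore at most
\[
C\rho_1^{\,i_3-i_1}+C\rho_1^{\,i_3-i_2+i_1}.
\]
The sum of this bound over all triples in $[1,n]$ is $O(n)$. In the second claim, the first term has a bounded sum because one index is fixed. The second term has a bounded sum over the triples in which $k$ is smallest. For the other triples $i_1\ge\tau/2$, so their sum is $O(\tau\rho_1^{\tau/2})$.

(v) For $k\le l$, conditioning gives $\E[\Delta_k\Delta_l\T]=\E g(\Phi_k)$ with $|g|\le C\rho^{(l-k)/2}V$. So this moment is $O(\rho^{(l-k)/2})$. If no pause separates $k$ from $l$, it differs from its stationary value by $O(\rho^{(k+l)/2})$. Hence $|\E[\Delta_kM_n\T]-\Sigma_\Delta|\le C\rho^{i/2}$, where $i$ is the distance from $k$ to the set $\{0,n\}\cup\{1,2,4,\dots\}$. Summing over $k\le n$ gives $O(\log n)$.
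\end{proof}

\subsection{Bounds on the Iterates}

Let $\gamma_j=\alpha_j\ell_j\asymp1/\log\tau_j$. Call a sequence indexed by $j$ \emph{negligible} if its $L_p$ norm is $O(\tau_j^{-K})$ for all $p$ and $K$. For large $j$, put
\[
j^-=j-\lceil\log^3\tau_j\rceil,\qquad J_j=\{t_{j^-}+1,\dots,t_{j+1}\}.
\]
Then $|J_j|\le C\ell_j\log^3\tau_j$ and $J_j\subset[\tau_j/2,2\tau_j]$. In particular, $\alpha_i\asymp\alpha_j$ and $\ell_i\asymp\ell_j$ for $j^-\le i\le j$. The product $\prod_{i=j^-}^{j-1}(1-c\gamma_i)$ is negligible, because $\sum_{i=j^-}^{j-1}\gamma_i\asymp\log^2\tau_j$. Finally, let $e_j$ be the correction that a reset adds to the right-hand side of \eqref{e:main}, with $e_j=0$ if there is no reset.

\begin{lemma}\label{l:iter}
We have $\|x_j\|_p\le C\sqrt{\alpha_j}$, and $e_j$ is negligible. Moreover, for large $j$:
\begin{enumerate}[(i)]
\item There are nonrandom matrices $c_{jk}$, with $|c_{jk}|\le C\alpha_j$ and $\sum_k|c_{jk}|\le C$, such that $u_j=\sum_{k\in J_j}c_{jk}\Delta_k$ satisfies $\|x_j-u_j\|_p\le C/\ell_j$.
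\item There is a function $x_j^\circ$ of $(\Phi_k)_{k\in J_j}$ such that $x_j-x_j^\circ$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
The resets ensure that $|x_j|\le C\tau_j$, so only large $j$ need attention. Let $\xi_i$ and $q_i(x)$ be the averages of $\Delta_k$ and $q(x,\Phi_k)$ over $I_i$. Then
\begin{equation}\label{e:batch}
x_{i+1}=x_i+\gamma_i[\barf(x_i)+\xi_i+q_i(x_i)]+e_i .
\end{equation}
Note that $q_i(0)=0$. If $X,X'$ are determined by the samples up to $t_i$, Lemma~\ref{l:mix}(i) gives, with the convention $0/0=0$,
\begin{equation}\label{e:noise}
\|\xi_i\|_p\le C\ell_i^{-1/2},\qquad \Bigl\|\frac{|q_i(X)-q_i(X')|}{|X-X'|}\Bigr\|_p\le C\ell_i^{-1/2}.
\end{equation}

\emph{A first bound.} Let $\vartheta_t(x)$ be the mean flow started at $x$, and set $\clV(x)=\sup_{t\ge0}e^{\varrho t}|\vartheta_t(x)|$. Then $|x|\le\clV(x)\le b_0|x|$ and $\clV(\vartheta_\gamma(x))\le e^{-\varrho\gamma}\clV(x)$. The supremum may be restricted to $t\le\varrho^{-1}\log b_0$, so $\clV$ is Lipschitz. Since $|\vartheta_\gamma(x)-x-\gamma\barf(x)|\le C\gamma^2|x|$, we have $\clV(x+\gamma\barf(x))\le(1-\varrho\gamma/2)\clV(x)$ for small $\gamma$. For large $i$, a reset can only decrease $\clV$.

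Fix a small $\eps>0$. By \eqref{e:noise}, outside an event of negligible probability we have $|q_i(x_i)|\le\eps|x_i|$ for all $j^-\le i<j$. In that case
\[
\clV(x_{i+1})\le(1-c\gamma_i)\clV(x_i)+C\gamma_i|\xi_i|,\qquad j^-\le i<j .
\]
We iterate this, using $\sum_i\gamma_i\prod_{l>i}(1-c\gamma_l)\le1/c$. The deterministic bound $C\tau_j$ controls both the initial value and the exceptional event. The result is $\|x_j\|_p\le C\ell_j^{-1/2}$. The right-hand side of \eqref{e:main} is thus bounded in every $L_p$. So a reset has negligible probability, and $e_j$ is negligible.

\emph{Proof of (i).} Since $A$ is Hurwitz, we may use an equivalent Euclidean norm in which $|I+\gamma A|\le1-c\gamma$ for small $\gamma$. Rewrite \eqref{e:batch} as
\[
x_{i+1}=(I+\gamma_iA)x_i+\gamma_i\xi_i+\gamma_i[\barf(x_i)-Ax_i+q_i(x_i)]+e_i .
\]
The bracket is $O(1/\ell_i)$ in $L_p$, by (A3), \eqref{e:noise} and the first bound. Solving from $j^-$ to $j$ proves (i), with $c_{jk}=\alpha_i\prod_{l=i+1}^{j-1}(I+\gamma_lA)$ for $k\in I_i$, $j^-\le i<j$, and $c_{jk}=0$ for $k\in I_j$. By Lemma~\ref{l:mix}(i), $\|u_j\|_p\le C\sqrt{\alpha_j}$. As $1/\ell_j\le C\sqrt{\alpha_j}$, the same bound holds for $x_j$.

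\emph{Proof of (ii).} Let $x_i^\circ$, $i\ge j^-$, follow the same recursion with the same samples, starting from $x^\circ_{j^-}=0$. The proof of the first bound applies to it. Hence, outside an event of negligible probability, the following hold for all $j^-\le i<j$: neither sequence is reset, both lie within $\eps$ of $0$, and $|q_i(x_i)-q_i(x_i^\circ)|\le\eps|x_i-x_i^\circ|$. The map $x\mapsto\barf(x)-Ax$ is $C\eps$-Lipschitz on the $\eps$-ball. For small $\eps$ we obtain $|x_{i+1}-x_{i+1}^\circ|\le(1-c\gamma_i)|x_i-x_i^\circ|$. Both sequences are bounded by $C\tau_j$, so (ii) follows.
\end{proof}

\subsection{Proof of Proposition~\ref{p:size}}

Lemma~\ref{l:iter} gives $\|x_{j(k)}\|_p\le Ck^{-r/2}$, and hence $\|D_n\|_p\le Cn^{1-r}$. By Taylor's theorem near $0$ and the linear growth of $\barf$, we have $|\phi(x)|\le C|x|^{\min(s,3)}$ for all $x$. If $s\ge3$, then $\|R_n\|_p\le C$ because $r>2/3$. If $s=2$, then $\|R_n\|_p\le Cn^{1-r}=Cn^{\mu/2}$.

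For $Q_n$, let $Q^j$ be the contribution of $I_j\cap[1,n]$. Lemma~\ref{l:mix}(i), applied to $q(x,z)/|x|$, and H\"older's inequality give
\[
\|Q^j\|_p\le C\sqrt{\ell_j\alpha_j},\qquad \|\E_{t_j}Q^j\|_p\le C\sqrt{\alpha_j}.
\]
The variables $Q^j-\E_{t_j}Q^j$ are martingale differences, so their sum is $O(n^{(1-r)/2})$ in $L_p$. Also $\sum_j\sqrt{\alpha_j}\le C\sum_kk^{-3r/2}\log(k+2)<\infty$. Since $1-r<\mu$, the bound on $Q_n$ follows.

For $S_n$, let $l=j(n)$, and assume $l\ge1$. Summation by parts over the earlier batches gives
\[
S_{t_l}=\sum_{j<l}\frac{x_{j+1}-x_j-e_j}{\alpha_j}
=\frac{x_l}{\alpha_{l-1}}-\frac{x_0}{\alpha_0}-\sum_{j=1}^{l-1}x_j\Bigl(\frac1{\alpha_j}-\frac1{\alpha_{j-1}}\Bigr)-\sum_{j<l}\frac{e_j}{\alpha_j}.
\]
This is $O(\alpha_l^{-1/2})$ in $L_p$, because $\sqrt{\alpha_j}(\alpha_j^{-1}-\alpha_{j-1}^{-1})\le2(\alpha_j^{-1/2}-\alpha_{j-1}^{-1/2})$. The current batch contributes at most $C(\ell_l\sqrt{\alpha_l}+\sqrt{\ell_l})\le C\alpha_l^{-1/2}$. Thus $\|S_n\|_p\le Cn^{r/2}$.

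Finally, \eqref{e:sum} and these bounds give
\begin{equation}\label{e:avg}
\|nA\bar x_n+M_n\|_p\le Cn^{r/2}.
\end{equation}
Since $\|M_n\|_p\le C\sqrt n$, we conclude that $\|\bar x_n\|_p\le Cn^{-1/2}$. \qed

\subsection{Proof of Proposition~\ref{p:probe}}

Proposition~\ref{p:size}, applied to step (b), gives $\|\check x\|_p\le Cm^{-1/2}=Ch^s$. Let $\Pi$ be the Taylor polynomial of $\barf$ at $0$ of degree $s-1$. Then $|\barf(x)-\Pi(x)|\le C|x|^s$ for all $x$. By Lemma~\ref{l:mix}(i), each average in step (c) is within $Cm^{-1/2}$ of $\barf(\check x+hw)$ in $L_p$. It is therefore within $Ch^s$ of $\Pi(\check x+hw)$.

Interpolation in the variable $w$ is a fixed linear map, and it reproduces $w\mapsto\Pi(\check x+hw)$. Differentiating once and twice gives
\[
\|\widehat A-\partial\Pi(\check x)\|_p\le Ch^{s-1},\qquad \|\widehat H-\tfrac12\partial^2\Pi(\check x)\|_p\le Ch^{s-2}.
\]
Replacing $\check x$ by $0$ costs $O(h^s)$. This gives $\|\widehat A-A\|_p\le Ch^{s-1}$, and the bound on $\widehat H$ for $s\ge3$. For $s=2$ that bound is trivial, since $\widehat H=0$.

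For small fixed $\eps$ and large $m$, on $\{|\widehat A-A|\le\eps\}$ we have $|G-A^{-1}|\le C|\widehat A-A|$. The complement has probability $O(m^{-K})$ for every $K$, and $|G|\le m$ always. The bound on $G$ follows.

The pair $(G,\widehat H)$ depends only on the samples in steps (b) and (c). These are separated by $m$ steps from the earlier main samples and from the later ones. Apply Lemma~\ref{l:mix}(ii) to the full chain at each of the two gaps. The joint law of the three groups is then within $C\rho^m$ of the product of their laws. So the middle group is within $C\rho^m$ of being independent of the other two, and \eqref{e:indep} follows from the covariance bound in the same lemma. \qed

\subsection{Proof of Proposition~\ref{p:cross}}

The formula for $\E[M_nM_n\T]$ follows from Lemma~\ref{l:mix}(v). The number of batches that meet $[1,n]$ is $O(n^{1-r}\log n)$, and $1-r<\mu$. For $Q_n$, $D_n$, $R_n$ and $S_n$, it therefore suffices to show that each batch contributes $O(\log^{3/2}n)$. For bounded $j$ this follows from Lemma~\ref{l:mix}(iii), so let $j$ be large. Write $I'_j=I_j\cap[1,n]$, with cardinality $\ell'_j$, and put $\widetilde A_k=\mathcal A(\Phi_k)-A$.

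\paragraph{The terms $Q_n$, $D_n$ and $R_n$.} The contribution of batch $j$ to the triple $(Q_n,D_n,R_n)$ is $Y^{(2)}+Y^{(3)}(x_j)$, where
\begin{align*}
Y^{(2)}&=\Bigl(\sum_{k\in I'_j}\widetilde A_ku_j,\ \ \ell'_ju_ju_j\T,\ \ 0\Bigr),\\
Y^{(3)}(x)&=\Bigl(\sum_{k\in I'_j}[q(x,\Phi_k)-\widetilde A_ku_j],\ \ \ell'_j(xx\T-u_ju_j\T),\ \ \ell'_j\phi(x)\Bigr).
\end{align*}
Expand $u_j=\sum c_{jk}\Delta_k$ and apply Lemma~\ref{l:mix}(iv). Since $|c_{jk}|\le C\alpha_j$ and $\sum_k|c_{jk}|\le C$, we obtain
\[
|\E[Y^{(2)}\otimes M_n]|\le C\ell_j\alpha_j\le C .
\]

Next, $q(x,z)-(\mathcal A(z)-A)x$ has $\pi$-mean zero and is bounded by $(L(z)+\pi(L))|x|^2$. By Lemmas~\ref{l:mix}(i) and~\ref{l:iter}, the first component of $Y^{(3)}(x_j)$ has $L_4$ norm at most
\[
C\sqrt{\ell_j}\,\bigl(\|x_j\|_{16}^2+\|x_j-u_j\|_8\bigr)\le C\ell_j^{-1/2}.
\]
The other two components are $O(\ell_j\cdot\ell_j^{-3/2})$ in $L_4$. Here we use $s\ge3$, so that $|\phi(x)|\le C|x|^3$.

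The difference $Y^{(3)}(x_j)-Y^{(3)}(x_j^\circ)$ is negligible by Lemma~\ref{l:iter}(ii) and (A2), and it depends only on the first $t_{j+1}$ samples. The variable $Y^{(3)}(x_j^\circ)$ depends only on the samples in $J_j$. Applying Lemma~\ref{l:mix}(iii) to each of them gives
\[
|\E[Y^{(3)}(x_j)\otimes M_n]|\le C+C|J_j|^{1/2}\ell_j^{-1/2}\le C\log^{3/2}n .
\]

\paragraph{The term $S_n$.} Define $\Lambda_j=A\,\E[x_jM_n\T]+\Sigma_\Delta$. The decomposition \eqref{e:sum} restricted to batch $j$, the bounds just proved, and Lemma~\ref{l:mix}(v) show that
\begin{equation}\label{e:Sbatch}
\E\Bigl[\sum_{k\in I'_j}y_kM_n\T\Bigr]=\ell'_j\Lambda_j+O(\log^{3/2}n).
\end{equation}
Each batch $i<j$ is complete. Insert \eqref{e:Sbatch} for that batch into \eqref{e:main}, and bound the reset term by Lemma~\ref{l:mix}(iii). This gives
\[
\Lambda_{i+1}=(I+\gamma_iA)\Lambda_i+O(\gamma_i\ell_i^{-1}\log^{3/2}n).
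\]
We solve this recursion from $j^-$ to $j$. The initial value is $O(\sqrt{\tau_j})$ by Lemma~\ref{l:mix}(iii), so its contribution is negligible. Hence $|\Lambda_j|\le C\ell_j^{-1}\log^{3/2}n$, and the right-hand side of \eqref{e:Sbatch} is $O(\log^{3/2}n)$.

\paragraph{The term $n\bar x_n\bar x_n\T$.} By \eqref{e:avg}, H\"older's inequality and Lemma~\ref{l:mix}(iv),
\[
|\E[n\bar x_n\bar x_n\T\otimes M_n]|\le \frac Cn\bigl(|\E M_n^{\otimes3}|+n^{1+r/2}\bigr)\le Cn^{r/2}\le Cn^\mu .
\]
This completes the proof. \qed

\subsection{Proof of Proposition~\ref{p:info}}\label{s:info}

Given the seed, the joint density of $\beta$ and $y_1,\dots,y_n$ is proportional to
\[
\nu(\beta)\prod_{k\le n}\exp\bigl(-\tfrac12(y_k-F_\beta(\theta_{k-1}))^2\bigr).
\]
The points $\theta_k$ and the estimate $\hth_n$ are functions of the data alone. For a $C^1$ vector field $v$ on the cube, let $\partial_v$ be the derivative in $\beta$ along $v$, with the data held fixed. Put
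\[
\lambda=\frac{\operatorname{div}(\nu v)}{\nu},\qquad \Xi=\sum_{k\le n}\Delta_k\,(\partial_vF_\beta)(\theta_{k-1}).
\]
Suppose $U$ is $C^1$ in $\beta$, with $\E U^2<\infty$ and $\E|\partial_vU|<\infty$. Integration by parts in $\beta$ gives the first identity below. The second holds because, given $\beta$, $\Xi$ is a sum of martingale differences:
\begin{equation}\label{e:ibp}
\E[\partial_vU]=-\E[U(\Xi+\lambda)],\qquad \E(\Xi+\lambda)^2=\E\sum_{k\le n}(\partial_vF_\beta)(\theta_{k-1})^2+\E\lambda^2 .
\end{equation}
We also have
\[
\partial_vt=\frac{(\partial_vF_\beta)(t)}a,\qquad \partial_va=-(\partial_vF_\beta)'(t)-F_\beta''(t)\,\partial_vt,\qquad \partial_vM_n=-\sum_{k\le n}(\partial_vF_\beta)(\theta_{k-1}).
\]
We apply these formulas with three vector fields.

\paragraph{Changing the level.} Take $v=(1,0,0,0)$, so that $\Xi=M_n$, and let $U=a(\hth_n-t)$. If $\E U^2=\infty$, then (i) is trivial. Otherwise $\partial_vU=-1+U\,\partial_va/a$, and \eqref{e:ibp} gives $\E[U(M_n+\lambda')]=1$, where $\lambda'=\lambda+\partial_va/a$. The variable $\lambda'$ is a function of $\beta$ with $\E\lambda'^2\le C$, and it is orthogonal to $M_n$. Expanding the square,
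\[
\E(T_n-\lambda')^2=\E(nU-M_n-\lambda')^2=n^2\E U^2-n+\E\lambda'^2 .
\]
Now $n^2\E U^2-n=n^2\E[a^2\clR_n(F_\beta)]$ and $(T_n-\lambda')^2\ge\frac12T_n^2-\lambda'^2$. This proves (i).

\paragraph{Changing the curvature.} Assume from now on that $B_n\le m$ and $m\ge\omega^{2s}$. Take
\[
v=(1,\,-\omega^s\cos\omega t,\,-\omega^s\sin\omega t,\,1).
\]
Then $\partial_vF_\beta=\psi$. Since $\psi(t)=\psi'(t)=0$, we have $\partial_vt=\partial_va=0$, and so $\partial_vT_n=\sum_{k\le n}\psi(\theta_{k-1})$. The bound $|\partial t/\partial\beta_i|\le C\omega^{-s}$ for $i=1,2$ gives $|\operatorname{div}v|\le C\omega$. As $|v|\le C\omega^s$, it follows that $\E\lambda^2\le C\omega^{2s}\le Cm$. Because $0\le\psi\le3$, \eqref{e:ibp} with $U=T_n$ yields
\[
X_n^2\le B_n(3X_n+Cm).
\]
Hence $X_n\le Cm$.

\paragraph{Changing the slope.} Take
\[
v=(0,\,-\omega^s\sin\omega t,\,\omega^s\cos\omega t,\,0).
\]
Then $(\partial_vF_\beta)(\theta)=\sin\omega(\theta-t)$, so that $\partial_vt=0$ and $\partial_va=-\omega$. As before $\E\lambda^2\le Cm$, and therefore $\E(\Xi+\lambda)^2\le2X_n+Cm\le Cm$. Direct differentiation gives
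\[
\partial_vW_n=0,\qquad \partial_vT_n=-\frac\omega a\,(T_n+W_n).
\]
Apply \eqref{e:ibp} to $U=T_n\tanh(KW_n)$, with $K>0$. We obtain
\[
\E\Bigl[\frac\omega a\,W_n\tanh(KW_n)\Bigr]\le \E\Bigl[\frac\omega a\,|T_n|\Bigr]+\sqrt{B_n\,\E(\Xi+\lambda)^2}\le C\omega\sqrt m+Cm .
\]
Let $K\to\infty$. Since $\omega\le\sqrt m$, it follows that $\E|W_n|\le Cm/\omega$. \qed

\end{document}
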